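\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\lm{{\mathrm{lm}}}
\def\LM{{\mathrm{LM}}}
\def\Gr{Gr\"obner}

\begin{document}

\title[Monic relations and finite difference Gr\"obner bases]
{Monic relations and finiteness of Gr\"obner bases
of partial difference ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a necessary and sufficient condition for a
partial difference ideal to have a finite lexicographic \Gr\ basis up to
shifts: almost every variable has to satisfy a monic relation of the least
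possible degree. The criterion holds for all prime ideals of finite
transcendence degree and for all ideals with Noetherian quotient. It contains
the sufficient condition of Gerdt and La Scala as the case of degree one, and
the criterion of Chen and Gao as the case of binomial ideals in one unknown.
Over an algebraically closed field we also obtain the converse of the theorem
of Gerdt and La Scala. Finally, we settle the conjecture of Chen and Gao
on binomial ideals. It is false in general, and it becomes true above a sharp
threshold for the dominant root.
\end{abstract}

\maketitle

\section{Introduction}

Difference algebra (see the books \cite{Co,Le}) studies recurrences and finite
difference equations by means of ideals of a polynomial algebra $P$ whose
variables are all the shifts $x_i(\sigma)$ of finitely many unknowns. Here
$\sigma$ runs over a monoid $\Sigma$ freely generated by commuting operators
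$\sigma_1,\ldots,\sigma_r$. \Gr\ bases that respect the shifts were developed
in \cite{GR,LS,GL}, and the basic question about them is when they are finite.
The algebra $P$ is not Noetherian even up to shifts, so the finiteness theorems
for equivariant bases \cite{HS} do not apply. The basis theorem of Ritt and
Raudenbush and its recent extension by Li and Wang \cite{LW} concern
closure operations and do not control leading monomials.

Two results are closest to this paper. Gerdt and La Scala
\cite[Corollary 6.11]{GL} proved that a difference ideal $J$ has a finite
\Gr\ basis if, for all $i,j$, some variable $x_i(\sigma_j^d)$ is the leading
monomial of an element of $J$. This condition makes $P/J$ a finitely generated
algebra, and they noted that it is not necessary. Chen and Gao \cite{CG} later
found a necessary and sufficient condition for normal binomial ideals in one
unknown and one shift. They reduced it to a property of an integer polynomial,
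which they decided from its roots in all cases but one, and they conjectured
the answer in the remaining case. For differential ideals, related criteria
are due to Carr\`a Ferro and Zobnin \cite{CF,Zo}. We know of no exact
criterion for non-linear difference ideals beyond the binomial ones.

We show that both results are instances of a single criterion. For a variable
$v$, let $e_J(v)$ be the least degree of a non-trivial relation modulo $J$
between $v$ and the smaller variables. For a prime ideal this is the degree of
a field extension. The criterion asks that the power $v^{e_J(v)}$ be a leading
monomial of $J$ for all but finitely many $v$. After fixing notation in
Section 2, we prove in Section 3 that a condition of this kind is sufficient
for every ideal and every monomial ordering. The theorem of \cite{GL} is the
case where the degrees are equal to one. The main point is that the condition
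is also necessary, for lexicographic orderings in which each variable has
finitely many predecessors. In Section 4 we prove this, for any number of
unknowns and shifts, for a class of ideals that contains all prime ideals of
finite transcendence degree and their finite intersections
(Theorem \ref{main}). In particular, a non-zero perfect ideal in one unknown
and one shift has a finite basis exactly when it contains a monic polynomial
whose degree is the least limit degree of its components. In Section 5 we
prove necessity whenever $P/J$ is Noetherian (Theorem \ref{noeth}). Over an
algebraically closed field it follows that the hypothesis of Gerdt and La
Scala is equivalent to the conjunction of their two conclusions, a finite
basis and a Noetherian quotient (Theorem \ref{converse}). The examples of
Section 6 show the role of the assumptions. In Section 7 we recover the
criterion of \cite{CG} and settle the conjecture: for a polynomial with
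leading coefficient $a$, it holds if the dominant root exceeds $2-1/a$,
and it fails at $2-1/a$ for every $a\geq 2$ (Theorem \ref{threshold}).
Section 8 lists the questions that remain open.

\section{Difference ideals and their leading monomials}

In this section we recall the setting of \cite{GL} and isolate the property
of finite bases that will be used throughout. Let
$\Sigma=\langle\sigma_1,\ldots,\sigma_r\rangle$ be a free commutative monoid
acting by endomorphisms on a field $K$. Put
$Y=\{x_i(\sigma)\mid 1\leq i\leq n,\ \sigma\in\Sigma\}$ and $P=K[Y]$, with the
action $\sigma\cdot x_i(\tau)=x_i(\sigma\tau)$. If $r=1$ we write $x_i(k)$ for
$x_i(\sigma_1^k)$. A {\em $\Sigma$-ideal} is an ideal that is stable under
$\Sigma$, and $\langle G\rangle_\Sigma$ is the smallest one containing $G$.
A $\Sigma$-ideal $J$ is {\em reflexive} if $\sigma\cdot f\in J$ implies
$f\in J$. Ideals of $P$ are always proper, and they are not assumed to be
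stable unless we say so. ``Almost all'' means all but finitely many.

We fix a {\em monomial $\Sigma$-ordering} $\prec$, that is, a well-ordering of
the monomials that is preserved by multiplication and by $\Sigma$. For an
ideal $I$, let $\lm(I)$ be the set of leading monomials of its non-zero
elements. Let $\LM(I)$ be the ideal generated by $\lm(I)$, and let $B(I)$ be
the set of minimal monomial generators of $\LM(I)$. The monomials outside
$\lm(I)$ are called {\em normal}. They form a $K$-basis of $P/I$, and so each
polynomial has a {\em normal form} modulo $I$. A subset $G$ of a $\Sigma$-ideal
$J$ is a {\em \Gr\ $\Sigma$-basis} if $\Sigma\cdot\lm(G)$ generates $\LM(J)$.

\begin{definition}
An ideal $I$ is {\em locally finite} if each variable occurs in only finitely
many elements of $B(I)$. In this case, for a finite set $W\subset Y$, let $W^+$
be the finite set consisting of $W$ and of the variables of all elements of
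$B(I)$ that involve a variable of $W$.
\end{definition}

\begin{proposition}
\label{basic}
\begin{itemize}
\item[(i)] A $\Sigma$-ideal with a finite \Gr\ $\Sigma$-basis is locally finite.
\item[(ii)] Let $I$ be locally finite and let $w,m$ be normal monomials. If
$w\in K[W]$ and $m$ involves no variable of $W^+$, then $wm$ is normal.
\item[(iii)] If $J$ is a $\Sigma$-ideal and almost all elements of $B(J)$ are
powers of variables, then $J$ has a finite \Gr\ $\Sigma$-basis.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $G$ is a finite \Gr\ $\Sigma$-basis of $J$ then
$B(J)\subset\Sigma\cdot\lm(G)$. A given variable occurs in only finitely many
shifts of a given monomial.

(ii) Suppose that $b\in B(I)$ divides $wm$. Since $b$ does not divide $m$, it
involves a variable of $W$. Then all its variables lie in $W^+$, and so $b$
divides $w$, a contradiction.

(iii) By Dickson's Lemma, for each $i$ the set of $(\alpha,k)\in\N^r\times\N$
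with $x_i(\sigma_1^{\alpha_1}\cdots\sigma_r^{\alpha_r})^k\in\lm(J)$ has
finitely many minimal elements. The shifts of the corresponding powers and of
the finitely many remaining elements of $B(J)$ generate $\LM(J)$.
\end{proof}

Part (ii) says that distant normal monomials do not interact. A growing gap
between the variables of leading monomials is also the obstruction used in
\cite[Lemma 3.7]{CG}. We need two classes of orderings.

\begin{definition}
A finite set $W\subset Y$ is a {\em lower set} if $m\prec m'$ implies
$wm\prec w'm'$, for all monomials $w,w'\in K[W]$ and
$m,m'\in K[Y\setminus W]$. The ordering is {\em of block type} if each finite
set of variables is contained in a lower set. It is {\em sequential
lexicographic} if it is the lexicographic ordering defined by an enumeration
$y_1\prec y_2\prec\cdots$ of $Y$.
\end{definition}

In the latter case the sets $\{y_1,\ldots,y_N\}$ are lower sets, so the ordering
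is of block type. The orderings of \cite[Proposition 3.4]{GL} are of block type
when the ordering of $\Sigma$ is compatible with the degree. Those used in
\cite[Sections 5 and 8]{GL} and in \cite[Section 3]{CG} are sequential
lexicographic. Note that if $W$ is a lower set, then the normal form of an
element of $K[W]$ belongs to $K[W]$.

\section{Termination by monic relations}

In this section the monomial $\Sigma$-ordering is arbitrary. We attach a degree
to each variable and derive a sufficient condition for finiteness.

\begin{definition}
Let $I$ be an ideal, let $W\subset Y$ be finite and let $v\in Y\setminus W$. Put
$P_{W,v}=K[W\cup\{u\in Y\mid u\prec v\}]$. The {\em initial} of a non-zero
$f\in P_{W,v}[v]$ is its leading coefficient as a polynomial in $v$. We call $f$
a {\em relation for $v$ modulo $I$} if $f\in I$ and its initial is not in $I$.
Denote by $e_{I,W}(v)$ the least degree in $v$ of such a relation, or $\infty$
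if there is none. For $W=\emptyset$ we write $P_v$ and $e_I(v)$, and relations
are understood in this sense unless $W$ is mentioned.
\end{definition}

Equivalently, $e_I(v)$ is the least $e\geq 1$ such that $1,v,\ldots,v^e$ are
linearly dependent over the image of $P_v$ in $P/I$. If $I$ is prime, it is the
degree of $v$ over the fraction field of this image. If $W$ is a lower set then
$e_{I,W}(v)=e_I(v)$ for all $v\notin W$.

\begin{theorem}[Termination by monic relations]
\label{suff}
Let $J$ be a $\Sigma$-ideal, let $W\subset Y$ be finite and put $e=e_{J,W}$.
Assume that $v^{e(v)}\in\lm(J)$ for all $v\notin W$ with $e(v)<\infty$. Then
$\LM(J)$ is generated by these powers and by $\lm(J\cap K[W])$, and $J$ has a
finite \Gr\ $\Sigma$-basis.
\end{theorem}

\begin{proof}
Let $L\subset\LM(J)$ be the ideal generated by the stated monomials. If
$L\neq\LM(J)$, choose an element of $J$ whose leading monomial is not in $L$ and
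reduce its other terms by the elements of $J$ with leading monomial in $L$. We
get a non-zero $g\in J$ with no monomial in $L$. Any such $g$ involves a
variable outside $W$. Choose $g$ so that the greatest of these variables, say
$v$, is as small as possible. The degree of $g\in P_{W,v}[v]$ is less than
$e(v)$, and hence its initial belongs to $J$. This initial is non-zero and has
no monomial in $L$, and its variables outside $W$ are smaller than $v$. This
contradicts the choice of $g$. Thus $L=\LM(J)$. Since $K[W]$ is Noetherian,
Proposition \ref{basic}(iii) applies.
\end{proof}

Suppose that for all $i,j$ some $x_i(\sigma_j^d)$ belongs to $\lm(J)$. Then the
set $W$ of normal variables is finite, and each $v\notin W$ lies in $\lm(J)$, so
that $e_{J,W}(v)=1$. Hence \cite[Corollary 6.11]{GL} is the case $e=1$ of
Theorem \ref{suff}. In general the theorem allows infinitely many normal
variables. By taking a lower set for $W$ we obtain the following form.

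\begin{corollary}
\label{suffblock}
Assume that the ordering is of block type. If $J$ is a $\Sigma$-ideal and
$v^{e_J(v)}\in\lm(J)$ for almost all $v$ with $e_J(v)<\infty$, then $J$ has a
finite \Gr\ $\Sigma$-basis.
\end{corollary}

\section{An exact finiteness criterion}

In this section the ordering is sequential lexicographic, with variables
$y_1\prec y_2\prec\cdots$. Thus, if $v$ is the greatest variable of a polynomial
$f$, and $f$ has degree $k$ and initial $c$ with respect to $v$, then
$\lm(f)=\lm(c)v^k$. We prove the converse of Corollary \ref{suffblock} for the
following ideals. The first term is borrowed from the theory of regular chains.

\begin{definition}
An ideal $I$ is {\em regular} if almost every variable $v$ has a relation modulo
$I$ of degree $e_I(v)<\infty$ whose initial is a non-zero-divisor of $P/I$. An
ideal $J$ is {\em tame} if $(J:a)=\{f\in P\mid af\in J\}$ is regular for some
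$a\notin J$.
\end{definition}

By the transcendence degree of a prime ideal $\p$ we mean that of the fraction
field of $P/\p$ over $K$. It equals the number of variables with
$e_\p(v)=\infty$, and so prime ideals of finite transcendence degree are
regular. Consequently, $J$ is tame as soon as one of its associated primes
$(J:a)$ has finite transcendence degree. This covers every finite irredundant
intersection of prime ideals with at least one such component. Other regular
ideals, which may have infinitely many components, appear in Section 7.

We show first that the initials can be moved into a fixed finite set of
variables.

\begin{proposition}
\label{initials}
If $I$ is regular, there is a lower set $W$ such that each $v\notin W$ has a
relation modulo $I$ of degree $e_I(v)<\infty$ whose initial belongs to $K[W]$.
\end{proposition}

\begin{proof}
Let $A_k$ be the image of $K[y_1,\ldots,y_k]$ in $P/I$. Choose $N$ such that for
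each $k>N$ the variable $y_k$ has a relation of degree $e_k=e_I(y_k)$ whose
initial $s_k\in A_{k-1}$ is a non-zero-divisor of $P/I$. We claim that, if $k>N$
and $c$ is a non-zero-divisor of $A_k$, then $cA_k$ contains a non-zero-divisor
of $A_{k-1}$.

Put $s=s_k$. The ring $A_k[1/s]$ is a free $A_{k-1}[1/s]$-module with basis
$1,y_k,\ldots,y_k^{e_k-1}$. Indeed, these elements generate it because of the
relation, and they are independent because $e_k$ is minimal. Multiplication by
$c$ is an injective endomorphism of this module. By McCoy's theorem, which says
that an injective endomorphism of a free module of finite rank has a determinant
that is not a zero-divisor, its determinant $\delta$ is a non-zero-divisor of
$A_{k-1}[1/s]$. By the Cayley--Hamilton theorem, $\delta\in cA_k[1/s]$. Since
$A_k$ embeds in $A_k[1/s]$, for large $l$ the element $s^l\delta$ lies in
$A_{k-1}\cap cA_k$ and is a non-zero-divisor of $A_{k-1}$. The claim follows.

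Now let $k>N$. Applying the claim repeatedly, we find $b\in A_{k-1}$ such that
$bs_k$ is a non-zero-divisor of $A_N$. In particular $bs_k\neq 0$. Multiply the
relation for $y_k$ by a representative of $b$, and replace the new initial by a
representative in $K[y_1,\ldots,y_N]$. Then $W=\{y_1,\ldots,y_N\}$ has the
required property.
\end{proof}

We say that a variable $v$ is {\em isolated with exponent $e$} for an ideal $J$
if $v^e$ is the only element of $B(J)$ that involves $v$. In this case
\begin{equation}
\label{isol}
e_J(v)=e.
\end{equation}
In fact, an element of $J$ with leading monomial $v^e$ is a relation of degree
$e$. Conversely, take a relation of degree $k$ and put its initial in normal
form. Its leading monomial is then $mv^k$ with $m$ normal. It is divisible by an
element of $B(J)$ involving $v$, and so $k\geq e$.

The next result is the key step. It makes no use of the shifts.

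\begin{proposition}
\label{key}
Let $J$ be a locally finite ideal and assume that $I=(J:a)$ is regular, where
$a\notin J$. Then almost every variable $v$ is isolated for $J$ with exponent
$e_I(v)$.
\end{proposition}

\begin{proof}
Normal monomials, normal forms and the sets $W^+$ refer to $J$. We may assume
that $a$ is in normal form. Choose $W$ as in Proposition \ref{initials}, and
enlarge it to a lower set with $a\in K[W]$.

Let $v\notin W^+$ and $e=e_I(v)$. There is $g\in I\cap P_v[v]$ of degree $e$
with initial $q\in K[W]\setminus I$. The initial $aq$ of $ag\in J$ is not in
$J$. Replacing it by its normal form $b\in K[W]$, $b\neq 0$, we see that
$\lm(b)v^e\in\lm(J)$. As $\lm(b)$ is normal, Proposition \ref{basic}(ii) gives
\begin{equation}
\label{power}
v^{e_I(v)}\in\lm(J)\qquad\mbox{for all } v\notin W^+.
\end{equation}

Next, let $m\in B(J)$ involve no variable of $W^+$. Write $m=m'v^k$, where $v$
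is the greatest variable of $m$ and $m'\in P_v$. Then $m'$ is normal. Choose
$h\in J$ with $\lm(h)=m$. It belongs to $P_v[v]$ and has degree $k$, and its
initial $c$ satisfies $\lm(c)=m'$. By Proposition \ref{basic}(ii), the monomial
$\lm(ac)=\lm(a)m'$ is normal. Hence $ac\notin J$, that is, $c\notin I$. Since
$h\in J\subset I$, it is a relation for $v$ modulo $I$, and so $k\geq e_I(v)$.
By (\ref{power}) and the minimality of $m$, we get $m=v^{e_I(v)}$.

Finally, let $v\notin (W^+)^+$. By (\ref{power}) some element of $B(J)$ involves
$v$. Any such element involves no variable of $W^+$, and hence it equals
$v^{e_I(v)}$.
\end{proof}

\begin{theorem}[Finiteness criterion]
\label{main}
Let $J$ be a tame $\Sigma$-ideal, for instance a prime $\Sigma$-ideal of finite
transcendence degree. Then $J$ has a finite \Gr\ $\Sigma$-basis if and only if
\begin{equation}
\tag{M}
e_J(v)<\infty\quad\mbox{and}\quad v^{e_J(v)}\in\lm(J)
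\qquad\mbox{for almost all } v\in Y.
\end{equation}
In this case, for each regular ideal $I=(J:a)$ one has $e_I(v)=e_J(v)$ for
almost all $v$.
\end{theorem}

\begin{proof}
Condition (M) is sufficient by Corollary \ref{suffblock}. If $J$ has a finite
\Gr\ $\Sigma$-basis, it is locally finite. Then (M) and the last assertion follow
from Proposition \ref{key} and (\ref{isol}).
\end{proof}

\begin{remark}
For a reflexive ideal, (M) consists of finitely many membership conditions. A
shift of a relation is a relation, so $e_J(\sigma\cdot v)\leq e_J(v)$. By
Dickson's Lemma there is $D$ such that the degree $e_J(u)$ of
$u=x_i(\sigma_1^{\alpha_1}\cdots\sigma_r^{\alpha_r})$ does not change when each
$\alpha_l$ is replaced by $\min(\alpha_l,D)$. Hence (M) holds if and only if,
for each $j$ and each $u$ with $\alpha_1,\ldots,\alpha_r\leq D$ and
$\alpha_j=D$, the degree $e_J(u)$ is finite and
$(\sigma_j^d\cdot u)^{e_J(u)}\in\lm(J)$ for some $d$.
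\end{remark}

In the ordinary case the criterion involves only a classical invariant. Let
$r=1$ and $x_1(0)\prec\cdots\prec x_n(0)\prec x_1(1)\prec\cdots$. Let $\p$ be a
reflexive prime $\Sigma$-ideal of finite transcendence degree. For each $i$ the
sequence $e_\p(x_i(k))$ is non-increasing in $k$, with a finite limit $e_i(\p)$.
The product $e_1(\p)\cdots e_n(\p)$ is the eventual degree of the field
extension obtained by adjoining all variables of one more order. This is the
{\em limit degree} of $\p$ (see \cite{Co,Le}).

\begin{corollary}
\label{limdeg}
Let $J=\p_1\cap\cdots\cap\p_s$ be an irredundant intersection of such ideals and
let $\ell$ be the least of their limit degrees. Then $J$ has a finite \Gr\
$\Sigma$-basis if and only if there are integers $k,a_1,\ldots,a_n$ such that
$x_i(k)^{a_i}\in\lm(J)$ for all $i$ and $a_1\cdots a_n=\ell$. In this case all
the $\p_j$ have limit degree $\ell$.
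\end{corollary}

\begin{proof}
Each $\p_j$ has the form $(J:a)$. If the basis is finite, Theorem \ref{main}
gives $e_J(x_i(k))=e_i(\p_j)$ and $x_i(k)^{e_i(\p_j)}\in\lm(J)$, for all $i,j$
and large $k$.

Conversely, $x_i(k)^{a_i}\in\lm(J)$ implies $a_i\geq e_i(\p_j)$ for all $j$.
Since $a_1\cdots a_n=\ell$, all these inequalities are equalities. A relation
modulo $J$ is a relation modulo some $\p_j$, and so $e_J(x_i(l))\geq a_i$ for all
$l$. For $l\geq k$ one has $x_i(l)^{a_i}\in\lm(J)$. Therefore $e_J(x_i(l))=a_i$
and (M) holds.
\end{proof}

The finite intersections of reflexive prime $\Sigma$-ideals are exactly the
perfect ideals \cite{Co,Le}. For $n=1$, a non-zero reflexive prime $\Sigma$-ideal
has a relation for some variable, hence for all later ones, and so its
transcendence degree is finite. Thus Corollary \ref{limdeg} covers {\em all}
non-zero perfect ideals in one unknown.

For prime ideals of infinite transcendence degree, (M) remains necessary away
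from the transcendental variables.

\begin{proposition}
\label{far}
Let $J$ be a prime $\Sigma$-ideal with a finite \Gr\ $\Sigma$-basis $G$ and put
$T=\{u\in Y\mid e_J(u)=\infty\}$. If $v\notin T$ and no monomial of
$\Sigma\cdot\lm(G)$ involves both $v$ and a variable of $T$, then
$v^{e_J(v)}\in\lm(J)$.
\end{proposition}

\begin{proof}
The image of $P_v$ in $P/J$ is algebraic over the polynomial algebra
$K[T\cap P_v]$. Hence its fraction field is obtained by inverting the non-zero
elements of this algebra. By clearing denominators in the minimal polynomial of
$v$, we get $wv^{e_J(v)}\in\lm(J)$ for a monomial $w\in K[T]$. Let $b\in B(J)$
divide this monomial. The greatest variable of $b$ has a relation, so
$b\notin K[T]$. Then $b$ involves $v$, and by hypothesis it is a power of $v$.
\end{proof}

\section{Noetherian quotients}

A Noetherian quotient of $P$ need not be finitely generated, and we have no
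bound in advance for its transcendence degree. To apply Proposition \ref{key} we
cut the quotient down to dimension zero, changing only finitely many leading
monomials at each step. The ideals of leading coefficients used below are a
standard tool for generic freeness and for the specialization of \Gr\ bases
(see for instance \cite{Ka}). The two propositions of this section hold over any
field and make no use of the shifts.

\begin{proposition}
\label{cut}
Assume that the ordering is of block type. Let $J$ be a locally finite ideal such
that $P/J$ is not integral over $K$. Then there is a locally finite ideal $J'$,
with $J\subsetneq J'\neq P$, such that $B(J)$ and $B(J')$ differ by finitely many
elements.
\end{proposition}

\begin{proof}
Choose a lower set $W$ containing a variable that is transcendental modulo $J$,
and put $R=K[W]$. We regard $P$ as a polynomial algebra over $R$. The letter $w$
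denotes monomials of $R$, and $m,m_0,m_1,l$ denote monomials in $Y\setminus W$.
For an ideal $I$, let $C_I(m)\subset R$ be the ideal of the coefficients of $m$
in those elements of $I$ where no greater monomial in $Y\setminus W$ occurs.
Then $C_I(1)=I\cap R$, and $C_I(m_0)\subset C_I(m)$ if $m_0$ divides $m$.
Because $W$ is a lower set,
\begin{equation}
\label{coef}
wm\in\lm(I)\iff w\in\lm(C_I(m)).
\end{equation}

Finitely many elements of $B(J)$ involve a variable of $W$. Let $l$ be the least
common multiple of their factors in $Y\setminus W$. If $m\in\lm(J)$ then
$C_J(m)=R$. Otherwise, put $m_0=\gcd(m,l)$. An element of $B(J)$ that divides
$wm$ involves a variable of $W$, and so it divides $wm_0$. By (\ref{coef}), the
ideals $C_J(m_0)\subset C_J(m)$ have the same leading monomials, and hence
\begin{equation}
\label{fewcoef}
C_J(m)=C_J(\gcd(m,l))\qquad\mbox{for all } m\notin\lm(J).
\end{equation}
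Thus the modules $R/C_J(m)$ have finitely many associated primes altogether. The
affine algebra $R/C_J(1)$ has positive dimension, so it has infinitely many
maximal ideals. Choose a maximal ideal $\m\supset C_J(1)$ that is not one of
those primes. By prime avoidance there is $p\in\m$ that is a non-zero-divisor on
every $R/C_J(m)$. Put $J'=J+pP$. We claim that
\begin{equation}
\label{newcoef}
C_{J'}(m)=C_J(m)+pR.
\end{equation}

One inclusion is clear. For the other one, let $g\in J'$ contain no monomial in
$Y\setminus W$ greater than $m$. Write $g=g_0+ph$ with $g_0\in J$. We may assume
$h\neq 0$, and we choose $h$ so that its greatest monomial $m_1$ in
$Y\setminus W$ is as small as possible. Let $c\in R$ be the coefficient of $m_1$
in $h$. If $m_1\succ m$, then $g_0=g-ph$ shows that $pc\in C_J(m_1)$, and so
$c\in C_J(m_1)$. We can then cancel the term $cm_1$ of $h$ by an element of $J$.
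This either makes $h$ zero, and then $g\in J$, or contradicts the choice of $h$.
If $m_1\preceq m$, the coefficient of $m$ in $g$ belongs to $C_J(m)+pR$. The
claim follows.

In particular $J'\cap R\subset\m$, so $J'\neq P$. Moreover $p\notin J$, because
$p$ is a non-zero-divisor on $R/C_J(1)\neq 0$. Let $F$ be the finite set of
monomials $wm_0$, where $m_0$ divides $l$ and $w$ is a minimal generator of the
ideal of leading monomials of $C_J(m_0)+pR$. By (\ref{coef}), (\ref{fewcoef}) and
(\ref{newcoef}), one has $\LM(J')=\LM(J)+\langle F\rangle$. Hence
$B(J')\subset B(J)\cup F$, and $J'$ is locally finite. An element of
$B(J)\setminus B(J')$ is divisible by an element of $F$. Since $1\notin F$ and
$J$ is locally finite, there are finitely many such elements.
\end{proof}

\begin{proposition}
\label{artin}
Assume that the ordering is of block type. Let $J$ be a locally finite ideal such
that $P/J$ is Noetherian. Then there are a locally finite ideal $J^*\supset J$
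and an element $a\notin J^*$ such that $B(J)$ and $B(J^*)$ differ by finitely
many elements and $P/(J^*:a)$ is an algebraic field extension of $K$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{cut} repeatedly. By the ascending chain condition we
reach an ideal $J^*$ such that $P/J^*$ is integral over $K$. This non-zero
Noetherian ring has an associated prime $(J^*:a)/J^*$. The corresponding quotient
is a domain that is integral over $K$, and hence an algebraic field extension.
\end{proof}

\begin{theorem}[Finiteness criterion for Noetherian quotients]
\label{noeth}
Assume that the ordering is sequential lexicographic. Let $J$ be a $\Sigma$-ideal
such that $P/J$ is Noetherian. Then $J$ has a finite \Gr\ $\Sigma$-basis if and
only if {\rm (M)} holds. In this case, every $\Sigma$-ideal containing $J$ has a
finite \Gr\ $\Sigma$-basis.
\end{theorem}

\begin{proof}
Again (M) is sufficient by Corollary \ref{suffblock}. If the basis is finite,
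take $J^*$ and $a$ as in Proposition \ref{artin}. The ideal $(J^*:a)$ is regular.
By Proposition \ref{key}, almost all variables are isolated for $J^*$, and hence
also for $J$. Then (M) follows from (\ref{isol}).

Let now $I\supset J$ be a $\Sigma$-ideal. Choose a lower set $W$ that contains
the exceptions to (M) and such that $I/J$ is generated by elements of $K[W]$. Let
$S$ be the set of monomials in $Y\setminus W$ that are divisible by no
$v^{e_J(v)}$. By Theorem \ref{suff}, $S$ is a basis of $P/J$ as a module over
$K[W]/(J\cap K[W])$. Therefore it is also a basis of $P/I$ over
$K[W]/(I\cap K[W])$. It follows that $\LM(I)$ is generated by $\lm(I\cap K[W])$
and by the powers $v^{e_J(v)}$ with $v\notin W$. We conclude by
Proposition \ref{basic}(iii).
\end{proof}

We can now prove the converse of the theorem of Gerdt and La Scala. Denote by
$\bar K$ an algebraic closure of $K$.

\begin{theorem}[Necessity of linear leading monomials]
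\label{converse}
Assume that the ordering is of block type. For a $\Sigma$-ideal $J$ the following
conditions are equivalent:
\begin{itemize}
\item[(i)] for all $i,j$ there is $d\geq 0$ such that $x_i(\sigma_j^d)\in\lm(J)$;
\item[(ii)] $J$ has a finite \Gr\ $\Sigma$-basis and $\bar K\otimes_K P/J$ is
Noetherian.
\end{itemize}
\end{theorem}

\begin{proof}
That (i) implies (ii) is the result of \cite{GL}: the basis is finite by
Theorem \ref{suff}, and $P/J$ is generated by the finitely many normal variables.

Assume (ii). Extension of scalars does not change leading monomials, so we can
apply Proposition \ref{artin} to $\bar K\otimes_K J$. Take $a$ in normal form
modulo $J^*$. The residue field of $(J^*:a)$ is $\bar K$, and so for each
variable $v$ there is $c_v\in\bar K$ such that $a(v-c_v)\in J^*$. Thus
$\lm(a)v\in\lm(J^*)$. By Proposition \ref{basic}(ii), almost all variables belong
to $B(J^*)$, and hence to $B(J)$. This implies (i).
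\end{proof}

\section{Some illustrative examples}

In this section $r=1$. The ordering is sequential lexicographic and $K=\Q$,
unless otherwise stated.

\begin{example}
The quotient by $\p_1=\langle x(1)^2-x(0)\rangle_\Sigma$ is the domain
$\bigcup_k\Q[t^{1/2^k}]$. The ideal $\p_1$ has limit degree $2$ and satisfies
(M), although all variables are normal. The ideal
$\p_2=\langle x(0)-2\rangle_\Sigma$ has limit degree $1$ and does not contain
$\p_1$. Each of them has a \Gr\ $\Sigma$-basis with one element. By
Corollary \ref{limdeg}, their intersection has no finite one.
\end{example}

\begin{example}
Let $K=\Q(t_0,t_1,\ldots)$ with $\sigma_1\cdot t_k=t_{k+1}$, and let
$J=\langle x(0)^2-t_0\rangle_\Sigma$. The quotient $P/J$ is a field, and (M)
holds with all degrees equal to $2$. Hence Theorem \ref{noeth} covers Noetherian
quotients that are not finitely generated, and $\bar K$ cannot be replaced by $K$
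in Theorem \ref{converse}.
\end{example}

\begin{example}
Let $J=\langle f\rangle_\Sigma$ with $f=x(0)^3-x(0)x(1)+1$. Modulo $J$, each
$x(k)$ is invertible and $x(k+1)=\varphi(x(k))$, where $\varphi(t)=t^2+1/t$. Thus
$P/J$ is the localization of $\Q[t]$ generated by the iterates $\varphi^k(t)$. It
is a Noetherian domain, also after extension of scalars, and $e_J(x(k))=1$ for
$k\geq 1$. The map $\varphi$ fixes $\infty$. Hence $\varphi^k$ has a finite zero,
and at this point $\varphi^0,\ldots,\varphi^k$ are regular while $\varphi^{k+1}$
has a pole. Therefore no variable is a leading monomial, and $J$ has no finite
\Gr\ $\Sigma$-basis.

For the degree lexicographic ordering, instead, $\lm(f)=x(0)^3$. The shifts of
this monomial are pairwise coprime, and so $\{f\}$ is a \Gr\ $\Sigma$-basis. Thus
Theorems \ref{main}, \ref{noeth} and \ref{converse} do not extend to arbitrary
orderings.
\end{example}

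\begin{example}
Consider the prime ideal $\langle x(0)y(0)-1\rangle_\Sigma$, with
$y(k)\prec x(k)$, and the monomial ideal
$\langle x(0)^2,x(0)x(1)\rangle_\Sigma$. In both cases the given generators are a
\Gr\ $\Sigma$-basis, and $x(k)$ is a normal variable of degree $1$ for all
$k\geq 1$. Thus the tameness assumption cannot be dropped from
Theorem \ref{main}, either for prime ideals or for quotients of dimension zero.
\end{example}

\section{Binomial ideals and the conjecture of Chen and Gao}

In this section $n=r=1$ and the ordering is lexicographic. For
$h=\sum_k h_kt^k\in\N[t]$ put $x^h=\prod_k x(k)^{h_k}$. Given a non-zero ideal
$L\subset\Z[t]$, let $J_L$ be the $\Sigma$-ideal generated by the binomials
$x^g-x^h$ with $g-h\in L$. It is the kernel of the natural map from $P$ to the
group algebra of the additive group $\Z[t]/L$. Hence monomials are
non-zero-divisors modulo $J_L$. A polynomial lies in $J_L$ exactly when its
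coefficients sum to zero on each class of monomials modulo $L$.

Let $c$ be the least positive leading coefficient of an element of $L$, and let
$k$ be large. An element of $L$ with leading term $ct^k$ gives a relation of
degree $c$ for $x(k)$ whose initial is a monomial. Two monomials in
$x(0),\ldots,x(k)$ whose degrees in $x(k)$ differ by one of $1,\ldots,c-1$ lie in
different classes, so there is no relation of smaller degree. Thus $J_L$ is
regular and $e_{J_L}(x(k))=c$. Moreover, $x(k)^c$ is a leading monomial exactly
when its class contains a smaller monomial, which cannot involve $x(k)$. By
Theorem \ref{main}, the ideal $J_L$ has a finite \Gr\ $\Sigma$-basis if and only
if $L$ contains a polynomial $ct^k-\sum_{i<k}c_it^i$ with all $c_i\geq 0$. This is
the criterion of \cite[Theorems 3.1 and 3.10]{CG}. The same argument applies when
the binomials are twisted by a partial character of $L$.

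Let now $L$ be generated by a polynomial $f$ with leading coefficient $a>0$, and
write $J_f=J_L$. Then $c=a$, and the criterion reads as follows:
\begin{itemize}
\item[$(\Phi)$] there is a monic $g\in\Z[t]$ such that all coefficients of $fg$,
except the leading one, are non-positive.
\end{itemize}
We say that $f$ has {\em dominant root} $\beta$ if $\beta$ is its only positive
root, is simple, and exceeds the modulus of every other complex root. The case
left open in \cite{CG} is that of a dominant root $\beta>1$, and it is conjectured
there that $(\Phi)$ then always holds. For the minimal polynomial of an algebraic
integer this goes back to Handelman \cite{Ha}; see also \cite{CGLY}. In general
the answer depends on the leading coefficient.

\begin{theorem}[Sharp threshold]
\label{threshold}
\begin{itemize}
\item[(i)] Let $f\in\Z[t]$ have leading coefficient $a>0$ and dominant root
$\beta>2-1/a$. Then $J_f$ has a finite \Gr\ $\Sigma$-basis.
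\item[(ii)] For each $a\geq 2$, the polynomial $f=(at-2a+1)(t^2+t+2)$ has dominant
root $\beta=2-1/a>1$, and $J_f$ has no finite \Gr\ $\Sigma$-basis.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Note that $\beta>1$. After dividing by a power of $t$ we may assume that
$f(0)\neq 0$. Put $d=\deg f$ and
\[
F(z)=z^df(1/z)=\sum_{i=0}^d F_iz^i=(1-\beta z)E(z).
\]
Then $F_0=a$. The polynomial $E\in\R[z]$ has degree $d-1$, is positive on
$[0,\infty)$ and has no zeros in the disc $|z|\leq 1/\beta$. It suffices to find
$H\in\Z[z]$ with $H(0)=1$ such that all coefficients of $FH$ in positive degree
are non-positive, since $(\Phi)$ then holds with $g=t^{\deg H}H(1/t)$. We
construct the lower and the upper part of $H$ separately.

Put $h_k=0$ for $k<0$, $h_0=1$, and
$h_k=\lfloor-(F_1h_{k-1}+\cdots+F_dh_{k-d})/a\rfloor$ for $k\geq 1$. Then
\[
F(z)\sum_{k\geq 0}h_kz^k=a-C(z),\qquad C(z)=\sum_{k\geq 1}c_kz^k,\qquad
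0\leq c_k\leq a-1.
\]
The series $C$ converges for $|z|<1$, and the hypothesis on $\beta$ gives
$C(1/\beta)\leq(a-1)/(\beta-1)<a$. Hence
$\kappa=(a-C(1/\beta))/E(1/\beta)$ is positive. The function
$(a-C)/F-\kappa/(1-\beta z)$ is holomorphic in a disc of radius greater than
$1/\beta$, and therefore
\begin{equation}
\label{asym}
h_k=\kappa\beta^k(1+o(1))\qquad(k\to\infty).
\end{equation}

We use P\'olya's theorem \cite[Theorem 56]{HLP} in the following form: if a real
polynomial is positive on $[0,\infty)$, then its product with $(1+z)^N$ has
positive coefficients in all degrees up to its own, for large $N$. Fix such an $N$
for $E$. Let $V=\sum_j v_jz^j$ be the positive multiple of $(1+z)^N$ with
$V(1/\beta)=\beta$, where $v_j=0$ unless $0\leq j\leq N$. For $k\in\Z$ define
\[
u_k=\sum_{j\geq k}v_j\beta^{k-j-1}.
\]
Then $u_k=\beta^k$ for $k\leq 0$ and $u_k=0$ for $k>N$. Moreover
$u_k-\beta u_{k-1}=-v_{k-1}$ for all $k$. It follows that $\sum_iF_iu_{k-i}$ is
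the opposite of the coefficient of $z^{k-1}$ in $EV$, and so
\begin{equation}
\label{neg}
\sum_{i=0}^dF_iu_{k-i}<0\qquad(1\leq k\leq N+d).
\end{equation}

For a large integer $M$, put
\[
H(z)=\sum_{k=0}^Mh_kz^k+\sum_{k=1}^N\lfloor\kappa\beta^Mu_k\rfloor z^{M+k}.
\]
The product $FH$ has degree at most $M+N+d$. Its coefficients in degrees
$1,\ldots,M$ are $-c_1,\ldots,-c_M\leq 0$. By (\ref{asym}) and $\beta>1$, for each
fixed $k\in\Z$ the coefficient of $z^{M+k}$ in $H$ is $\kappa\beta^M(u_k+o(1))$ as
$M\to\infty$. By (\ref{neg}), the coefficients of $FH$ in degrees
$M+1,\ldots,M+N+d$ are then negative for large $M$. This proves $(\Phi)$.

(ii) The roots of $t^2+t+2$ are not real and have modulus
$\sqrt2<3/2\leq\beta$, so $\beta$ is a dominant root. Suppose that $(\Phi)$ holds,
and write $h=(t^2+t+2)g=\sum_{k=0}^Nh_kt^{N-k}$, with $h_0=1$ and $h_{N+1}=0$. The
signs of the coefficients of $a(t-\beta)h$ give
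\[
h_k\leq\beta h_{k-1}\qquad(1\leq k\leq N+1).
\]
By descending induction all $h_k$ are non-negative. They are integers and
$\beta<2$, so by ascending induction they are at most $1$. Also, $h_{k-1}=0$
implies $h_k=0$. Hence $h=t^j(1+t+\cdots+t^l)$ for some $j,l\geq 0$. All non-zero
roots of $h$ then have modulus $1$, which is impossible since $t^2+t+2$ divides
$h$.
\end{proof}

In particular, the conjecture is true if $f$ is monic or if $\beta\geq 2$, and it
is false for $f=2t^3-t^2+t-6$. It fails for irreducible polynomials too.

\begin{example}
Let $f=3t^3-2t^2+t-3$. Since $f'>0$ and $f(1)<0<f(6/5)$, there is a single real
root $\beta$, with $1<\beta<6/5$. No rational number with denominator dividing $3$
lies in this interval, so $f$ is irreducible. The product of the roots is $1$, so
$\beta$ is dominant. Suppose that $g=t^N+g_1t^{N-1}+g_2t^{N-2}+\cdots$ satisfies
$(\Phi)$, and write $fg=3t^{N+3}-\sum_{k\geq 1}c_kt^{N+3-k}$ with $c_k\geq 0$.
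Evaluation at $\beta$ gives $\sum_kc_k\beta^{-k}=3$. Now $c_1=2-3g_1$ and
$c_2=2g_1-3g_2-1$. Hence either $c_1\geq 5$, or $c_1=2$ and $c_2\geq 2$. Both cases
are impossible, because $5/\beta>3$ and $2/\beta+2/\beta^2>55/18>3$.
\end{example}

\section{Conclusions and further directions}

We have shown that, for tame ideals and for ideals with Noetherian quotient, a
finite basis with respect to a sequential lexicographic ordering exists exactly
when almost every variable satisfies a monic relation of the least possible
degree. Linear leading monomials are the case of degree one, and they are forced
when the basis is finite and the quotient is Noetherian over the algebraic
closure. For binomial ideals, a dominant root $\beta>2-1/a$ guarantees a finite
basis, and this bound cannot be lowered for any $a\geq 2$.

Some questions remain open. For prime ideals of infinite transcendence degree we
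have the sufficient condition of Corollary \ref{suffblock} and the necessary one
of Proposition \ref{far}, but no exact criterion. We do not know whether $\bar K$
can be replaced by $K$ in Theorem \ref{converse} when $\Sigma$ acts trivially on
$K$. Finally, condition (M) is a characterization and not a decision procedure. A
bound for the order at which the monic relations must appear is missing even for
the ideals $J_f$ with dominant root $1<\beta\leq 2-1/a$.

\end{document}
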